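\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\mathbb X}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\meas}{meas}

\title{Linear symmetries of power-free integers: a short proof}
\author{Claude}
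\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gundlach and Kl\"uners proved that an additive bijection of the ring of
integers of a number field which preserves the $k$-free integers is a unit
times a field automorphism. We give a short algebraic proof. It replaces
their sieve estimates by the finiteness of ray class groups, and their
analysis over a splitting field by one congruence for the characteristic
polynomial.

We also recover their version of the theorem for general sieves and their
two theorems on the shift spaces of $k$-free integers.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $k\geq2$. An element of $\OO_K$ is
\emph{$k$-free} if it lies in $\p^k$ for no prime $\p$ of $K$. We write
$V_{K,k}$ for the set of these elements. Thus $V_{K,k}=\bigcap_p V_{K,k,p}$,
where $p$ runs over the prime numbers and
\[
V_{K,k,p}=\OO_K\setminus\bigcup_{\p\mid p}\p^k.
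\]
(This is a union of residue classes modulo $p^k$, so it may equally be viewed
as a subset of $\OO_K/p^k\OO_K$.) Multiplication by $\eps$ is denoted by
$M_\eps$.

\subsection{Symmetries}

Our aim is a simpler proof of the main theorem of Gundlach and Kl\"uners:

\begin{theorem}[{\cite[Theorem 1.1]{GK}}]\label{thm:sym}
For a $\Z$-linear bijection $A:\OO_K\to\OO_K$, these conditions are
equivalent:
\begin{enumerate}
\item $A(V_{K,k})=V_{K,k}$.
\item $A(V_{K,k,p})=V_{K,k,p}$ for every prime number $p$.
\item $A=M_\eps\circ\tau$ with $\eps\in\OO_K^\times$ and $\tau\in\Aut(K)$.
\end{enumerate}
\end{theorem}

We prove it together with its companion for two fields and two exponents:

\begin{theorem}[{\cite[Theorem 1.2]{GK}}]\label{thm:maps}
Let $K,L$ be number fields and $k,l\geq2$. For a $\Z$-linear map
$A:\OO_K\to\OO_L$, the first two of these conditions are equivalent and imply
the third:
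\begin{enumerate}
\item $A(V_{K,k})\subseteq V_{L,l}$.
\item $A(V_{K,k,p})\subseteq V_{L,l,p}$ for every prime number $p$.
\item $A=M_\eps\circ\tau$ with $\eps\in\OO_L$ and a field homomorphism
$\tau:K\to L$.
\end{enumerate}
\end{theorem}

There are two steps. For (a) $\Rightarrow$ (b), we remove the repeated prime
factors of an integer without changing its residue class, by exchanging them
for other primes in the same ray classes. For (b) $\Rightarrow$ (c), we show
that for each $x\in\OO_K$ the number
\[
\prod_{\sigma:K\to\CC}\bigl(A(x)-A(1)\sigma(x)\bigr)
\]
is divisible by infinitely many primes. It is therefore zero, and a product of
linear forms can vanish identically only if one of its factors does.

\subsection{Shift spaces}

Call $X\subseteq\OO_K$ \emph{admissible} if for every prime $\p$ some residue
class modulo $\p^k$ is disjoint from $X$. The admissible sets form a compact
subspace $\X_{K,k}$ of $\{0,1\}^{\OO_K}$. With the translation action of
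$\OO_K$, this is the shift space $\D_{K,k}$ of \cite{BBHLN,GK}. We also deduce
the two dynamical theorems of \cite{GK}, whose terminology is recalled in
Section~\ref{sec:dyn}.

\begin{theorem}[{\cite[Theorem 1.3]{GK}}]\label{thm:ext}
The extended symmetries of $\D_{K,k}$ are exactly the pairs $(f,A)$ with
$A=M_\eps\circ\tau$ and $f(X)=t+A(X)$, where $t\in\OO_K$,
$\eps\in\OO_K^\times$ and $\tau\in\Aut(K)$. They form a group isomorphic to
$\OO_K\rtimes(\OO_K^\times\rtimes\Aut(K))$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{GK}}]\label{thm:factor}
For number fields $K,L$ and $k,l\geq2$, these conditions are equivalent:
\begin{enumerate}
\item $\D_{L,l}$ is topologically conjugate to $\D_{K,k}$.
\item $\D_{L,l}$ is a factor of $\D_{K,k}$.
\item $K\cong L$ and $k=l$.
\end{enumerate}
\end{theorem}

\subsection{Known results}

Baake, Bustos and Nickel treated quadratic fields \cite{BBN1} and cyclotomic
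fields \cite{BBN2}, after first examples in \cite{BBHLN}. The only proof for
all number fields that we know of is the one in \cite{GK}. There,
(a) $\Rightarrow$ (b) comes from a density computation, whose tail estimate is
proved by counting lattice points in terms of successive minima
\cite[Lemmas 3.4 and 3.5]{GK}. For (b) $\Rightarrow$ (c), the authors extend
scalars to a common splitting field $F$ of $K$ and $L$ and classify the
matrices sending $(F^\times)^n$ into $(F^\times)^m$. They show that $A$ is such
a matrix by completing $F$ at a completely split prime and using Haar measure
\cite[Lemmas 4.4--4.6]{GK}. Our proof of Theorems~\ref{thm:sym}
and~\ref{thm:maps} needs none of these steps. Beyond basic ideal theory, it
uses only the finiteness of ray class groups and Hensel's lemma.

Our two steps have the following precedents.
\begin{itemize}
\item The statement of Lemma~\ref{lem:lift} is a special case of
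\cite[Theorem 3.2]{GK}. Exchanging primes within a class, as we do to prove
it, is a standard device of factorization theory; see \cite{GHK}.
\item The use of split primes goes back to \cite{BBN2,GK}. Seguin
\cite[Proposition 2.1]{Seg} showed that a linear map satisfies
$A(1)A(xy)=A(x)A(y)$ if it sends the maximal ideals of degree one into ideals
with zero intersection. A similar argument appears in \cite[Section 8]{MS}.
To apply these results, one would first have to match primes of $K$ with
primes of $L$. Working with the norm makes that step unnecessary.
\item Testing $A$ on combinations of $1$ and $x$ is modelled on the elementary
observation behind the Gleason--Kahane--\.Zelazko theorem \cite{Gle,KZ}: a
functional $\varphi$ with $\varphi(1)=1$ and no unit in its kernel sends each
element into its spectrum.
\end{itemize}

\subsection{Structure of the paper}

Sections~\ref{sec:lg} and~\ref{sec:lin} contain the whole proof of
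Theorems~\ref{thm:sym} and~\ref{thm:maps}. The rest of the paper shows that the
shorter argument still supports the generalization to sieves
(Section~\ref{sec:sieves}) and Theorems~\ref{thm:ext} and~\ref{thm:factor}
(Section~\ref{sec:dyn}). No result of \cite{GK} is assumed. We do not revisit
their results on densities, on shift spaces of general sieves, or on units.

\section{Local-global principle}\label{sec:lg}

\subsection{Statement}

Every residue class has a representative that is squarefree away from the
modulus:

\begin{lemma}\label{lem:lift}
Let $\m$ be a non-zero ideal of $\OO_K$ and let $a\in\OO_K$. Then some
$x\in a+\m$ satisfies $x\notin\p^2$ for all primes $\p\nmid\m$.
\end{lemma}

\subsection{Application to \texorpdfstring{$k$}{k}-free integers}

\begin{corollary}\label{cor:lg}
In both Theorem~\ref{thm:sym} and Theorem~\ref{thm:maps}, conditions (a) and
(b) are equivalent.
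\end{corollary}

\begin{proof}
Consider Theorem~\ref{thm:maps}. Intersecting over all $p$ gives
(b) $\Rightarrow$ (a). Conversely, assume (a) and let $a\in V_{K,k,p}$.
Lemma~\ref{lem:lift} with $\m=p^{k+l}\OO_K$ gives a $k$-free
$x\equiv a\bmod p^{k+l}$. Then $A(x)$ is $l$-free and
$A(a)\equiv A(x)\bmod p^l$, so $A(a)\in V_{L,l,p}$. For
Theorem~\ref{thm:sym}, apply this equivalence to $A$ and to $A^{-1}$.
\end{proof}

\subsection{Proof}

Let $K_{\m,1}$ be the group of $u\in K^\times$ with
$\ord_\p(u-1)\geq\ord_\p(\m)$ for all $\p\mid\m$. Two primes $\p,\p'\nmid\m$
lie in the same \emph{ray class} if $\p'=u\p$ for some $u\in K_{\m,1}$. There
are only finitely many ray classes, since the ray class group is an extension
of the ideal class group by a quotient of $(\OO_K/\m)^\times$
\cite[Chapter VI, \S1]{Lang}. We need nothing about how the primes are
distributed among the classes.

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
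Call a prime $\p\nmid\m$ \emph{rare} if its ray class contains only finitely
many primes. There are finitely many rare primes. By the Chinese remainder
theorem, we may change $a$ modulo $\m$ so that it is non-zero and has no rare
prime factor. Write
\[
a\OO_K=\mathfrak a\,\p_1\cdots\p_s,
\]
where all prime factors of $\mathfrak a$ divide $\m$, and $\p_1,\dots,\p_s$ are
primes not dividing $\m$, possibly with repetitions. As no $\p_i$ is rare, we
can choose \emph{pairwise distinct} primes $\p_i'=u_i\p_i$ with
$u_i\in K_{\m,1}$. Then $x=u_1\cdots u_s\,a$ generates
$\mathfrak a\,\p_1'\cdots\p_s'$. Hence $x\in\OO_K$, and $x\notin\p^2$ for all
$\p\nmid\m$. Finally, $x-a=(u_1\cdots u_s-1)a$ lies in $\m$ because it is
integral and $u_1\cdots u_s\in K_{\m,1}$.
\end{proof}

\section{Linear maps with local conditions}\label{sec:lin}

\subsection{Statement}

Let $L$ be a number field. A prime $\q\mid p$ of $L$ has \emph{local degree
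one} if $L_\q=\Q_p$. In that case $\OO_L/\q^l=\Z/p^l\Z$, so every element of
$\OO_L$ is congruent modulo $\q^l$ to a rational integer.

For use in Section~\ref{sec:sieves}, the next theorem allows $K$ to be an
\'etale $\Q$-algebra, that is, a finite product of number fields. This makes no
difference to the proof. We write $\Nm:\OO_K\to\Z$ for the norm.

\begin{theorem}\label{thm:crit}
Let $A:\OO_K\to\OO_L$ be $\Z$-linear. Suppose that for infinitely many primes
$\q$ of $L$ of local degree one there is an $l\geq1$, possibly depending on
$\q$, such that
\begin{equation}\label{eq:crit}
A(z)\in\q^l\ \Longrightarrow\ \Nm(z)\in\q\qquad\text{for all }z\in\OO_K.
\end{equation}
Then $A=M_\eps\circ\tau$, where $\eps=A(1)$ and $\tau:K\to L$ is a
$\Q$-algebra homomorphism.
\end{theorem}

Suitable primes exist by a classical argument of Schur \cite{Schur}:

\begin{lemma}\label{lem:schur}
Infinitely many primes of $L$ have local degree one.
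\end{lemma}

\begin{proof}
Let $g\in\Z[X]$ be the minimal polynomial of a non-zero integral generator of
$L$, let $c=g(0)\neq0$, and let $D$ be any positive multiple of the
discriminant of $g$. For large $t\in\Z$, the integer $g(cDt)/c$ is congruent to
$1$ modulo $D$ and has absolute value greater than $1$. So $g$ has a root
modulo some prime $p\nmid D$. This root is simple, so Hensel's lemma lifts it
to $\Z_p$, and $L$ embeds into $\Q_p$. Varying $D$ gives infinitely many
such~$p$.
\end{proof}

\subsection{Application to \texorpdfstring{$k$}{k}-free integers}

\begin{corollary}\label{cor:lin}
Let $K,L$ be number fields, and let the $\Z$-linear map $A:\OO_K\to\OO_L$
satisfy $A(V_{K,k,p})\subseteq V_{L,l,p}$ for all large $p$. Then
$A=M_\eps\circ\tau$ with $\eps\in\OO_L$ and a field homomorphism
$\tau:K\to L$. If $A$ is surjective, then $\eps\in\OO_L^\times$ and $\tau$ is
an isomorphism.
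\end{corollary}

\begin{proof}
Let $p$ be large and $\q\mid p$. If $A(z)\in\q^l$, then $z\notin V_{K,k,p}$, so
$z$ lies in a prime above $p$ and $p\mid\Nm(z)$. This is \eqref{eq:crit}, and
Theorem~\ref{thm:crit} applies by Lemma~\ref{lem:schur}. If $A$ is surjective,
then $1\in\eps\OO_L$ and $\eps\tau(K)=L$, which gives the last claim.
\end{proof}

Corollaries~\ref{cor:lg} and~\ref{cor:lin} give
(a) $\Leftrightarrow$ (b) $\Rightarrow$ (c) in Theorems~\ref{thm:sym}
and~\ref{thm:maps}. The remaining implication (c) $\Rightarrow$ (a) of
Theorem~\ref{thm:sym} holds because the bijection $M_\eps\circ\tau$ permutes
the ideals $\p^k$.

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Regard $L$ as a subfield of $\CC$, and let $\sigma_1,\dots,\sigma_n$ be the
$\Q$-algebra homomorphisms $K\to\CC$. Taking $z=1$ in \eqref{eq:crit} shows
that $\eps=A(1)\neq0$. Fix $x\in\OO_K$ and consider its homogenized
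characteristic polynomial
\[
\chi(X,Y)=\prod_{i=1}^n\bigl(X-\sigma_i(x)Y\bigr)\in\Z[X,Y].
\]
Given $\q$ and $l$ as in the hypothesis, choose $u,v\in\Z$ with $u\equiv A(x)$
and $v\equiv\eps$ modulo $\q^l$. By $\Z$-linearity,
\[
A(u-vx)=u\eps-vA(x)\equiv0\mod\q^l.
\]
Therefore, by \eqref{eq:crit},
\[
\chi(A(x),\eps)\equiv\chi(u,v)=\Nm(u-vx)\equiv0\mod\q.
\]
The element $\chi(A(x),\eps)$ of $\OO_L$ thus lies in infinitely many primes,
so it is zero. We have shown that
\[
\prod_{i=1}^n\bigl(A(x)-\eps\sigma_i(x)\bigr)=0
\qquad\text{for all }x\in\OO_K\cong\Z^n.
\]
A complex polynomial vanishing on $\Z^n$ is the zero polynomial, so one of the
linear forms $A-\eps\sigma_i$ is zero. For this $i$, the homomorphism
$\tau=\sigma_i$ agrees with $\eps^{-1}A$ on $\OO_K$ and hence maps $K$
into~$L$.
\end{proof}

This completes the proof of Theorems~\ref{thm:sym} and~\ref{thm:maps}.

\section{Sieves}\label{sec:sieves}

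In this section, $K$ and $L$ are \'etale $\Q$-algebras. A \emph{sieve} $R$ for
$K$ assigns to each prime $\p$ a compact open subset $R_\p$ of the completion
$\OO_{K,\p}$. Put
\[
V_p(K,R)=\prod_{\p\mid p}(\OO_{K,\p}\setminus R_\p)\subseteq\OO_K\otimes\Z_p,
\]
and let $\meas$ be the Haar probability measure on $\OO_{K,\p}$. Linear maps
are extended $\Z_p$-linearly to $\OO_K\otimes\Z_p$. The general form of
(b) $\Rightarrow$ (c) follows from Theorem~\ref{thm:crit} by a union bound
along a line, an idea that we take from \cite[Lemma 4.6]{GK}.

\begin{theorem}[{\cite[Theorem 4.1]{GK}}]
Let $R$ be a sieve for $K$, let $S$ be a sieve for $L$, and let
$A:\OO_K\to\OO_L$ be $\Z$-linear. Suppose that infinitely many prime numbers
$p$ have all of these properties:
\begin{enumerate}
\item $A(V_p(K,R))\subseteq V_p(L,S)$.
\item $A(\OO_K)$ meets $S_\q$ for every $\q\mid p$.
\item $\sum_{\p\mid p}\meas(R_\p)<1$.
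\item $p$ is completely split in $K$ and in $L$.
\end{enumerate}
Then $A=M_\eps\circ\tau$ with $\eps\in\OO_L$ and a $\Q$-algebra homomorphism
$\tau:K\to L$.
\end{theorem}

\begin{proof}
Treating the factors of $L$ one at a time, we may assume that $L$ is a field.
Let $p$ satisfy (a)--(d) and let $\q\mid p$, so that $\q$ has local degree one.
By (b) and the openness of $S_\q$, there are $a\in\OO_K$ and $l\geq1$ with
$A(a)+\q^l\OO_{L,\q}\subseteq S_\q$. It suffices to check \eqref{eq:crit}.

Suppose that $A(z)\in\q^l$ but $p\nmid\Nm(z)$. For each $\p\mid p$, the element
$z$ is a unit of $\OO_{K,\p}=\Z_p$, so the set of $t\in\Z_p$ with
$a+tz\in R_\p$ has measure $\meas(R_\p)$. By (c), some $a+tz$ lies in
$V_p(K,R)$. But the $\q$-component of $A(a+tz)=A(a)+tA(z)$ lies in $S_\q$,
contrary to (a).
\end{proof}

\section{Dynamical systems}\label{sec:dyn}

We return to number fields. This section condenses, for $k$-free integers, the
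strategy of \cite[Section 5]{GK}. The use of widely separated patterns and the
computation of the centralizer go back to \cite{Men} and
\cite[Theorem 4.1]{BBHLN}.

\subsection{Basic definitions}

A \emph{factor map} $(f,A):\D_{K,k}\to\D_{L,l}$ is a continuous surjection
$f:\X_{K,k}\to\X_{L,l}$ together with a $\Z$-linear surjection
$A:\OO_K\to\OO_L$ such that $f(x+X)=A(x)+f(X)$ for all $x$ and $X$. It is a
\emph{topological conjugacy} if $f$ and $A$ are bijective. The conjugacies from
$\D_{K,k}$ to itself are its \emph{extended symmetries}.

Fix a factor map $(f,A)$. By continuity and compactness, there is a finite set
$M\subseteq\OO_K$ with $0\in M$ such that $X\cap M$ determines whether
$0\in f(X)$. Call an admissible set $T\subseteq M$ a \emph{pattern} if
$0\in f(T)$. Since subsets of admissible sets are admissible, we get the usual
block code description
\begin{equation}\label{eq:block}
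A(x)\in f(X)\iff(X-x)\cap M\text{ is a pattern}.
\end{equation}
Patterns exist because $\{0\}$ lies in the image of $f$. The empty set is not a
pattern, since otherwise $f(\emptyset)=\OO_L$, which is not admissible. In
particular, $f(\emptyset)=\emptyset$.

\subsection{Admissible sets}

\begin{lemma}\label{lem:patterns}
Let $\m$ be a non-zero ideal of $\OO_K$. Let $W$ be the set of $a\in\OO_K$ for
which some pattern $T$ satisfies $(a+T)\cap\p^k=\emptyset$ for all $\p\mid\m$.
Then there is an $X\in\X_{K,k}$ such that $f(X)$ meets $A(a+\m)$ for every
$a\in W$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_r\in W$ represent the classes modulo $\m$ that meet $W$, with
corresponding patterns $T_1,\dots,T_r$. Let $\Omega$ be the finite set of
primes $\p\nmid\m$ of norm at most $r|M|$. As $T_i$ is admissible, the Chinese
remainder theorem gives infinitely many $x_i\equiv a_i\bmod\m^k$ with
$(x_i+T_i)\cap\p^k=\emptyset$ for all $\p\in\Omega$. Choose them so that the
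sets $x_i+M$ are pairwise disjoint, and put $X=\bigcup_i(x_i+T_i)$.

The set $X$ avoids $\p^k$ if $\p\mid\m$ or $\p\in\Omega$. For any other $\p$,
it has too few elements to meet every class modulo $\p^k$. So $X$ is
admissible, and $A(x_i)\in f(X)$ for all $i$ by \eqref{eq:block}.
\end{proof}

\begin{lemma}\label{lem:linearpart}
We have $k\leq l$, and $A=M_\eps\circ\tau$ with $\eps\in\OO_L^\times$ and an
isomorphism $\tau:K\to L$.
\end{lemma}

\begin{proof}
Fix a pattern $T$ and a prime number $p>[K:\Q]\cdot|T|$. We claim that
$A(V_{K,k,p})\subseteq V_{L,l,p}$. Suppose instead that $z\in V_{K,k,p}$ and
$A(z)\in\q^l$ with $\q\mid p$. Take $W$ and $X$ from Lemma~\ref{lem:patterns}
with $\m=p^l\OO_K$. The set $f(X)$ avoids some class modulo $\q^l$, which we
can write as $A(a)+\q^l$.

For each $t\in T$ and $\p\mid p$, at most one $j\in\{0,\dots,p-1\}$ satisfies
$a+jz+t\in\p^k$, because $z\notin\p^k$. By the choice of $p$, some $a+jz$
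therefore lies in $W$. Then $f(X)$ meets $A(a+jz+\m)\subseteq A(a)+\q^l$. This
contradiction proves the claim.

Corollary~\ref{cor:lin} now gives the form of $A$. Moreover,
$A(p^l)=p^lA(1)\notin V_{L,l,p}$, so $p^l\notin V_{K,k,p}$. For $p$ unramified
in $K$, this means $k\leq l$.
\end{proof}

\subsection{Application to \texorpdfstring{$k$}{k}-free integers}

Any map $A$ as in Lemma~\ref{lem:linearpart} sends $\p^l$ onto $\tau(\p)^l$, so
$(X\mapsto A(X),A)$ is a conjugacy $\D_{K,l}\to\D_{L,l}$. By composing with its
inverse, we can reduce any factor map to one with $L=K$ and $A=\id$.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
The listed pairs are extended symmetries, and they compose like the affine maps
$x\mapsto t+\eps\tau(x)$. It remains to show that $f$ is a translation whenever
$(f,\id)$ is an extended symmetry. By injectivity,
$f(\{0\})\neq f(\emptyset)=\emptyset$. Composing with a translation, we may
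assume that $0\in f(\{0\})$. With $M$ chosen for this $f$, the set $\{0\}$ is a
pattern.

Suppose that some pattern $T$ does not contain $0$. Choose $\p$ with
$T\cap\p^k=\emptyset$, and apply Lemma~\ref{lem:patterns} with $\m=\p^k$. Here
$W=\OO_K$: use $T$ for $a\in\p^k$ and $\{0\}$ for all other $a$. So some $f(X)$
meets every class modulo $\p^k$, which is impossible.

Hence all patterns contain $0$, and \eqref{eq:block} gives $f(X)\subseteq X$
for all $X$. In particular $f(\{0\})=\{0\}$, so the same reasoning applies to
$f^{-1}$ and gives $X=f^{-1}(f(X))\subseteq f(X)$. Thus $f=\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Only (b) $\Rightarrow$ (c) needs proof. By Lemma~\ref{lem:linearpart}, we have
$K\cong L$ and $k\leq l$, and we may assume that $L=K$ and $A=\id$. Suppose
that $k<l$. The set $V_{K,l}$ lies in $\X_{K,l}$, so $V_{K,l}=f(X)$ for some
$X\in\X_{K,k}$. Write $M=\{m_1,\dots,m_r\}$, and choose distinct primes
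$\p_1,\dots,\p_r$ and classes $c_i+\p_i^k$ disjoint from $X$.

Since $k<l$, the class $c_i-m_i+\p_i^k$ contains a non-zero class modulo
$\p_i^l$. The Chinese remainder theorem and Lemma~\ref{lem:lift} with
$\m=\prod_i\p_i^l$ therefore give a $y\in V_{K,l}$ with
$y+m_i\in c_i+\p_i^k$ for all $i$. Then $(X-y)\cap M=\emptyset$ is not a
pattern, although $y\in f(X)$. This contradicts \eqref{eq:block}.
\end{proof}

\begin{thebibliography}{BBHLN21}

\bibitem[BBHLN21]{BBHLN}
M.~Baake, \'A.~Bustos, C.~Huck, M.~Lema\'nczyk and A.~Nickel,
\emph{Number-theoretic positive entropy shifts with small centraliser and large
normaliser}, Ergodic Theory Dynam. Systems \textbf{41} (2021);
arXiv:1910.13876.

\bibitem[BBN21]{BBN1}
M.~Baake, \'A.~Bustos and A.~Nickel,
\emph{Power-free points in quadratic number fields: Stabiliser, dynamics and
entropy}, arXiv:2110.02520.

\bibitem[BBN23]{BBN2}
M.~Baake, \'A.~Bustos and A.~Nickel,
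\emph{On $k$-free numbers in cyclotomic fields: entropy, symmetries and
topological invariants}, arXiv:2311.18454.

\bibitem[GH06]{GHK}
A.~Geroldinger and F.~Halter-Koch,
\emph{Non-Unique Factorizations}, Chapman \& Hall/CRC, 2006.

\bibitem[Gle67]{Gle}
A.~M.~Gleason, \emph{A characterization of maximal ideals},
J. Analyse Math. \textbf{19} (1967), 171--172.

\bibitem[GK24]{GK}
F.~Gundlach and J.~Kl\"uners,
\emph{Symmetries of power-free integers in number fields and their shift
spaces}, arXiv:2407.08438.

\bibitem[KZ68]{KZ}
J.-P.~Kahane and W.~\.Zelazko,
\emph{A characterization of maximal ideals in commutative Banach algebras},
Studia Math. \textbf{29} (1968), 339--343.

\bibitem[Lan94]{Lang}
S.~Lang, \emph{Algebraic Number Theory}, 2nd ed.,
Graduate Texts in Mathematics 110, Springer, 1994.

\bibitem[MS26]{MS}
S.~Mandal and A.~Sarkar,
\emph{Prime density, Kolmogorov quotients and homeomorphisms between Mac\'ias
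spaces of integral domains}, arXiv:2603.28087.

\bibitem[Men17]{Men}
M.~K.~Mentzen,
\emph{Automorphisms of subshifts defined by $\mathcal B$-free sets of
integers}, Colloq. Math. \textbf{147} (2017), 87--94.

\bibitem[Sch12]{Schur}
I.~Schur,
\emph{\"Uber die Existenz unendlich vieler Primzahlen in einigen speziellen
arithmetischen Progressionen}, Sitzungsber. Berliner Math. Ges. \textbf{11}
(1912), 40--50.

\bibitem[Seg24]{Seg}
B.~Seguin, \emph{Symmetries of various sets of polynomials}, arXiv:2407.09118.

\end{thebibliography}

\end{document}
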